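\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}^2}}
\newcommand{\bS}{\mathbb{S}}

\begin{document}

\setlength\parskip{0.5em plus 0.1em minus 0.2em}

\title{Exotic diffeomorphisms of small $4$-manifolds with even $b_+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Torelli group of $2\CP \# n\CPb$ surjects onto $\Z^\infty$ for every $n \ge 3$. Baraglia and Tomlin obtained this for $n \ge 10$. We also prove that for every $n \ge 3$ the smooth mapping class group of this manifold is not finitely presented. Both results hold more generally for $2k\CP \# n\CPb$ with $n > 2k \ge 2$. The diffeomorphisms are obtained by dragging a circle around immersed spheres in a $4$-manifold with infinite cyclic fundamental group, and then doing surgery on the circle. They are detected by $1$-parameter Seiberg--Witten invariants.
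\end{abstract}

\maketitle

\section{Introduction}

For a closed, oriented, simply-connected smooth $4$-manifold $X$, write $M(X)$ for the {\em mapping class group}, consisting of the orientation preserving diffeomorphisms modulo smooth isotopy. The kernel of its action on $H^2(X;\Z)$ is the {\em Torelli group} $T(X)$. By \cite{qui,gghkp} every element of $T(X)$ is topologically isotopic to the identity, so its non-trivial elements are the classes of exotic diffeomorphisms. This paper concerns the manifolds
\[
X_{k,n} = 2k\CP \# n\CPb .
\]

Ruberman \cite{rub1,rub2} found the first exotic diffeomorphisms of such manifolds. His work shows that $T(X_{k,n})$ surjects onto $\Z^\infty$, the free abelian group of countably infinite rank, when $k \ge 2$ and $n > 10k$. Further examples with $b_+ > 2$ appear in \cite{bk,ar,bar2}. Baraglia and Tomlin \cite{bt} dealt with the chambers that occur for $b_+ = 2$ and obtained the same conclusion for $k = 1$ and $n \ge 10$. Their lower bound on $n$ comes from the use of Dolgachev surfaces. Our first result lowers it from $10$ to $3$.

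\begin{theorem}\label{thm:main1}
Let $k \ge 1$ and $n \ge 2k+1$. Then $T(X_{k,n})$ surjects onto $\Z^\infty$. In particular, this holds for $2\CP \# n\CPb$ for every $n \ge 3$.
\end{theorem}

The smallest of these manifolds has $b_2 = 5$. To our knowledge, the smallest closed simply-connected $4$-manifold previously known to have infinitely generated Torelli group was $X_{1,10}$, with $b_2 = 12$. Kang, Park and Taniguchi \cite{kpt} have recently shown that even $S^4$ has an exotic diffeomorphism. Their example is an involution, detected by a $\Z_2$-valued invariant.

Our second result is about the whole mapping class group.

\begin{theorem}\label{thm:main2}
Let $k \ge 1$ and $n \ge 2k+1$. Then $M(X_{k,n})$ is not finitely presented. More precisely, it has a subgroup $M'$ of finite index such that $H_2(M';\Q)$ is infinite dimensional.
\end{theorem}

By contrast, closed simply-connected manifolds of dimension at least $6$ have finitely presented mapping class groups \cite{sul}. On the line $n = 10k$ it is known that $M(X_{k,n})$ is not even finitely generated \cite{bar,kon,bt,bar2}. The proofs use that the relevant spin$^c$-structures fall into infinitely many orbits under $M(X_{k,n})$, and this fails when $n \neq 10k$. We use orbits of {\em pairs} of spin$^c$-structures instead. We do not decide whether $M(X_{k,n})$ is finitely generated for $n \ne 10k$, and we obtain no result for $2\CP \# n\CPb$ with $n \le 2$.

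\subsection{Outline of the proofs of the main results}
Let $Z$ be a $4$-manifold with $\pi_1(Z) = \Z$ and let $X$ be the result of surgery on a generator $\gamma$. Dragging $\gamma$ twice around an immersed sphere in a class $\alpha$ gives an element of $T(X)$. In Section \ref{sec:sw} we show that its Seiberg--Witten invariant, for the spin$^c$-structure with first Chern class $c$, is
\[
\pm (c \cdot \alpha)\, SW(Z,c).
\]
Disjoint spheres give commuting diffeomorphisms.

In Section \ref{sec:symp} we obtain a symplectic $Z$ by stopping the Akhmedov--Park construction \cite{ap} of an exotic $\CP \# 2\CPb$ one Luttinger surgery early. The unused torus is homologically essential, so knot surgery on it gives manifolds $Z_K$ whose basic classes are arbitrarily far apart. We prove that surgery on $\gamma$ turns every $Z_K$ into the standard manifold $X_{k,2k+1}$. After blowing up, this gives Theorem \ref{thm:main1} in Section \ref{sec:exotic}.

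Two commuting mapping classes define a class in second homology. In Section \ref{sec:fp} we show that the classes arising from different knots span an infinite dimensional space, which gives Theorem \ref{thm:main2}.

\section{$1$-parameter Seiberg--Witten invariants and surgery on loops}\label{sec:sw}

The manifolds whose invariants we consider have torsion-free homology. We identify their spin$^c$-structures with characteristic classes $c$, and we identify $H_2$ with $H^2$.

\subsection{The constant chamber}

Let $E \to S^1$ be a family of closed, oriented $4$-manifolds with $b_+ \ge 2$, with trivial monodromy on cohomology and with a fibrewise spin$^c$-structure. Choose metrics $g_u$ and reference spin$^c$-connections $A_u$, for $u \in S^1$. We write the perturbed Seiberg--Witten equations for $(A_u + ia, \psi)$ as
\begin{equation}\label{equ:sw}
d^+a + \Omega_u^+ + \epsilon_u = q(\psi), \qquad D_{A_u + ia}\psi = 0 .
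\end{equation}
Here $q$ is the usual quadratic term, $\epsilon_u$ is a self-dual form, and $\Omega_u$ is the sum of the curvature term of $A_u$ and an arbitrary closed $2$-form. Call the data {\em admissible} if the class $\varpi = [\Omega_u]$ is independent of $u$ and $\|\epsilon_u\|_{L^2}^2 < \varpi^2$. Since $\|(da + \Omega_u)^+\|_{L^2}^2 \ge \varpi^2$, admissible data have no reducible solutions. Since $b_+ \ge 2$, they form a connected space.

Let $X$ be simply-connected with $b_+(X) \ge 2$. Let $\mathcal{S}(X)$ be the set of characteristic classes for which the moduli space has expected dimension $-1$. For $f \in T(X)$ and $c \in \mathcal{S}(X)$, let $SW_{X,c}(f) \in \Z$ be the signed count of gauge classes of solutions on the mapping torus of $f$, for generic admissible data.

For $b_+ > 2$ this is the usual families invariant. For $b_+ = 2$ it is the constant chamber invariant of \cite{bt}. Indeed, our chamber is represented up to sign by $u \mapsto \varpi^{+_{g_u}}$. This map factors through the contractible space of maximal positive subspaces, so it is homotopic to a constant, as in the proof of \cite[Proposition 2.2]{bt}.

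By \cite{rub1} and \cite[Sections 2 and 4]{bt}, each $SW_{X,c}$ is a homomorphism, and $SW_{X,c}(f)$ vanishes for all but finitely many $c$. So there is a homomorphism
\[
\Phi : T(X) \to \Z[\mathcal{S}(X)], \qquad \Phi(f) = \sum_c SW_{X,c}(f)\,[c].
\]
By naturality, $\Phi(gfg^{-1}) = g\Phi(f)$ for all $g$ in the subgroup $M_+(X) \subseteq M(X)$ which preserves the orientation of maximal positive subspaces of $H^2(X;\R)$.

\subsection{Diffeomorphisms from loops of circles}

Let $Z$ be a closed, oriented $4$-manifold with $\pi_1(Z) = \Z$, and let $\gamma$ be a framed circle representing a generator. Write
\[
Z = W \cup N_Z, \qquad X = W \cup N_X,
\]
where $N_Z = S^1 \times D^3$ is a tubular neighbourhood of $\gamma$ and $N_X = D^2 \times S^2$. Then $X$ is simply-connected, and the inclusions give isometries $H_2(Z) \cong H_2(W) \cong H_2(X)$. Since $\chi(X) = \chi(Z) + 2$, the set $\mathcal{S}(X)$ corresponds to the classes of expected dimension $0$ on $Z$.

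Let $\mathcal{G}$ be the group of isotopies $\varphi = (\varphi_u)_{u \in [0,1]}$ of $Z$ such that $\varphi_0 = id$ and $\varphi_1 = id$ near $N_Z$. During such an isotopy $\gamma$ sweeps out a torus, whose class we denote by $[\varphi] \in H_2(Z)$. Extending $\varphi_1|_W$ by the identity on $N_X$ gives $f_\varphi \in T(X)$. Both assignments are homomorphisms. This way of producing diffeomorphisms goes back to Wall \cite{wall}; see also \cite{bg,gay}.

\begin{lemma}\label{lem:commute}
Let $\alpha, \beta \in H_2(Z)$, with $\alpha$ primitive and $\alpha \cdot \beta = 0$. If $N_Z$ is small enough, there are $\varphi, \varphi' \in \mathcal{G}$ with disjoint supports such that $[\varphi] = 2\alpha$ and $[\varphi'] = 2\beta$.
\end{lemma}
\begin{proof}
The $\Z[\Z]$-module $\pi_2(Z)$ is free, its intersection form is non-singular, and its module of coinvariants is $H_2(Z)$ \cite[Section 10.7]{fq}. So $\alpha$ lifts to a basis element, which has an algebraically dual sphere. By Casson's lemma \cite[Section 1.5]{fq}, we can represent $\alpha$ by an immersed sphere $S$ which meets another immersed sphere transversely in exactly one point. The meridian of $S$ is then null-homotopic in $Z \setminus S$, so $\pi_1(Z \setminus S) = \Z$. As $\alpha \cdot \beta = 0$, the class $\beta$ comes from $H_2(Z \setminus S)$. As the group $\Z$ has no second homology, $\beta$ is represented by an immersed sphere $S'$ disjoint from $S$.

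Choose disjoint connected open sets $U \supset S$ and $U' \supset S'$, each containing an arc of $\gamma$. The class of $S$ in $\pi_2(U)$ defines a loop of arcs in $U$ with fixed ends, based at the given arc of $\gamma$. By general position we obtain a loop of embedded circles. Since $\pi_1(SO(3)) = \Z_2$, the square of this loop lifts to a loop of framed circles, constant outside the arc. Isotopy extension gives $\varphi$, supported in $U$. We construct $\varphi'$ in $U'$ in the same way.
\end{proof}

\subsection{A surgery formula for $1$-parameter families}

\begin{proposition}\label{prop:surgery}
Suppose that $b_+(Z) \ge 2$. For each $c \in \mathcal{S}(X)$ there is a sign $\varepsilon_c$ such that for all $\varphi \in \mathcal{G}$,
\[
SW_{X,c}(f_\varphi) = \frac{\varepsilon_c}{2}\, (c \cdot [\varphi])\, SW(Z,c).
\]
\end{proposition}

The principle that surgery on a loop cuts down the moduli space by a holonomy condition appears in Ozsv\'ath--Szab\'o \cite{os}, and for families in Qiu \cite{qiu}. Steps 2--4 below prove the version we need, which includes the chamber for $b_+ = 2$. Step 1 evaluates the cut-down invariant.

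\begin{proof}
Two homomorphisms to $\Z$ which agree up to sign at each element agree up to a global sign. So we may fix $\varphi$ and work up to sign.

Let $E_Z$ and $E_X$ be the mapping tori of $\varphi_1$ and $f_\varphi$. They are obtained from the mapping torus of $\varphi_1|_W$ by attaching $S^1 \times N_Z$ and $S^1 \times N_X$. The core sphere of $N_X$ is null-homologous in $X$. So the spin$^c$-structure on $E_X$ determined by $c$ is induced over $S^1 \times N_X$ by the spin structure of $N_X$. Every spin structure on $S^1 \times S^2$ extends over $N_Z$. We thus obtain a spin$^c$-structure on $E_Z$, whose Chern class $\hat c$ equals $c$ on the fibre and vanishes on $S^1 \times N_Z$. Choose reference connections on the two families which agree over $W$ and are the spin connections over $N_Z$ and $N_X$.

Let $n_X$ be the signed count of $U(1)$-orbits of triples $(u,a,\psi)$ on $E_X$ satisfying \eqref{equ:sw} and $d^*a = 0$. Thus $n_X = SW_{X,c}(f_\varphi)$. Define $n_Z$ in the same way on $E_Z$, with the extra equation $\int_\gamma a = 0$. Both counts are independent of the generic admissible data. We compute $n_Z$, and then show that $n_X = \pm n_Z$.

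\noindent{\bf Step 1: the value of $n_Z$.} The gauge invariant function $h = \exp(i\int_\gamma a)$ maps the $1$-dimensional moduli space of $E_Z$ to $U(1)$, and $n_Z$ is its degree.

The isotopy gives a trivialisation $E_Z \cong S^1 \times Z$. In it the cores $\gamma_u$ of $N_Z$ form a torus in the class $[S^1 \times \gamma] \pm [\varphi]$. We have $\hat c = c + 2m\, [du] \smile \zeta$ for some $m \in \Z$, where $\zeta$ generates $H^1(Z;\Z)$. Since $\hat c$ vanishes on the torus, $2m = \pm c \cdot [\varphi]$.

The spin$^c$-structure is obtained from the product one on $[0,1] \times Z$ by gluing the ends with a gauge transformation of degree $\pm m$ on $\gamma$. Use a generic metric and perturbation on $Z$ which are independent of $u$. The moduli space then consists of circles $S^1 \times \{[A,\psi]\}$, whose signed number is $SW(Z,c)$. On each circle, $u \mapsto \int_{\gamma_u}(A - A_u)$ is a logarithm of $h$ over $[0,1]$. Its end values differ by $\int_\gamma (A_0 - A_1) = \pm 2\pi i m$, which does not depend on $A$. Hence $n_Z = \pm\frac12 (c \cdot [\varphi])\, SW(Z,c)$.

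\noindent{\bf Step 2: the linear theory.} For $V = Z$ or $X$, insert a standard neck:
\[
V_L = W \cup ([0,L] \times S^1 \times S^2) \cup N_V .
\]
Give $N_V$ a fixed metric of positive scalar curvature which is a product near the boundary. Let $W_\infty$ be $W$ with a half-infinite cylinder attached. We use the same data over $W$ in all cases, with $\Omega_u$ and $\epsilon_u$ supported in the interior of $W$. Such admissible data exist because $H_2(W) \cong H_2(V)$.

Let $s$ be the neck coordinate, extended by $0$ on $W$ and by $L$ on $N_V$. Fix $p > 4$, and let $L^p_{j,\delta}$ be the Sobolev space with weight $e^{\delta s}$. We take $\delta > 0$ so small that the statements of this step hold for both $\delta$ and $2\delta$. Put $P_0 = (d^*, d^+, D_{A_u})$.

Seen from the cap $N_V$, the weight decays along the neck. Consider $P_0$ on the cap with an infinite end attached, using this decaying weight. The Dirac operator is invertible, by positive scalar curvature. The operator $(d^*,d^+)$ is onto, because the intersection form of $N_V$ vanishes, and its kernel is $H^1(N_V;\R)$ \cite{aps}, \cite[Chapter 3]{don}. For $V = Z$ we append the functional $e^{\delta L}\int_\gamma a$ to the operator. The operator on the cap is then invertible in both cases.

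Let $P : L^p_{1,\delta} \to L^p_{0,\delta}$ be an operator on $W_\infty$ obtained from $P_0$ by adding an exponentially decaying term of order zero, and finitely many variables and equations supported in $W$. Let $P_L$ be the operator on $V_L$ obtained by cutting off the decaying term. Since the cap operator is invertible, linear gluing \cite[Sections 3.3 and 5.4]{don} gives the following for large $L$, uniformly in compact families.
\begin{itemize}
\item[(a)] The operators $P$ and $P_L$ have the same index. If $P$ is injective, then $\|\xi\| \le C\|P_L\xi\|$ with $C$ independent of $L$.
\item[(b)] Their determinant lines are identified, compatibly with the canonical orientations at invertible operators.
\end{itemize}

We also note that $(d^*,d^+)$ is injective on $W_\infty$. If $a$ decays and $d^+a = 0$, then $da = 0$ by Stokes' theorem. The circle at infinity generates $H_1(W)$, so $a$ is the differential of a bounded function. If also $d^*a = 0$, then integration by parts gives $a = 0$.

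\noindent{\bf Step 3: compactness.} Let $(u,a,\psi)$ be a solution on $V_L$ of the equations defining $n_V$. The Weitzenb\"ock formula bounds $|\psi|$ independently of $L$. On the neck and cap it gives $(\Delta + \lambda^2)|\psi|^2 \le 0$ for a fixed $\lambda > 0$. Comparing with $\cosh(\lambda(L-s))/\cosh(\lambda L)$, we get $|\psi|^2 \le Ce^{-\lambda s}$.

Assume that $4\delta < \lambda$. Then $\psi$ and $d^+a$ are bounded in $L^p_{0,2\delta}$. By (a), applied to $(d^*,d^+)$, the form $a$ is bounded in $L^p_{1,2\delta}$. By the Dirac equation, so is $\psi$. In particular, the $L^p_{1,\delta}$-norm of $(a,\psi)$ on $\{s \ge s_0\}$ is at most $Ce^{-\delta s_0}$.

By elliptic regularity, any sequence of solutions with $L \to \infty$ has a subsequence converging on compact sets to a solution $\xi$ on $W_\infty$ of class $L^p_{1,\delta}$. Let $\xi^L$ be the configuration on $V_L$ obtained by cutting off $\xi$ at $s = L/2$. By the tail estimate, the $L^p_{1,\delta}$-distance from the terms of the subsequence to $\xi^L$ tends to zero. The same estimates show that the space of $L^p_{1,\delta}$-solutions on $W_\infty$ with $d^*a = 0$ is compact.

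\noindent{\bf Step 4: gluing.} Admissibility excludes reducibles on $W_\infty$ as well. To remove the constant cokernel of $d^*$, replace $d^*a$ by $d^*a + t\chi$, where $t \in \R$ is a new variable and $\chi \ge 0$ is a bump function in $W$. Integration shows that $t = 0$ for all solutions. By the usual Sard--Smale and unique continuation argument, for generic $\epsilon_u$ the solutions on $W_\infty$ are cut out transversely. By the index statement in (a) and by Step 3, they form finitely many $U(1)$-orbits.

Choose a point $\xi$ in each orbit, and fix the phase near $\xi$ by one real linear equation supported in $W$. The linearisation at $\xi$ is then invertible. By (a), the linearisation at $\xi^L$ has a uniformly bounded inverse. The error of $\xi^L$ tends to zero in $L^p_{0,\delta}$. The non-linear terms satisfy uniform quadratic estimates, since the weight is at least $1$ and $p > 4$.

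The inverse function theorem now gives, for large $L$, exactly one solution in a ball of fixed radius about $\xi^L$, and this solution is non-degenerate. By Step 3 there are no other orbits. Thus the orbits counted by $n_Z$ and by $n_X$ are both in bijection with the orbits on $W_\infty$.

The relative sign of two orbits is computed by transporting an orientation of the determinant line along a path of irreducible configurations. By (b), this can be done on $W_\infty$. So the relative signs are the same for $Z$ and for $X$, and $n_X = \pm n_Z$.
\end{proof}

\section{Symplectic $4$-manifolds with infinite cyclic fundamental group}\label{sec:symp}

The two building blocks below (for $k=1$), and the commutator argument that collapses the fundamental group, are due to Akhmedov and Park \cite{ap}. We describe the blocks using flat surface bundles and give full proofs, since we need precise control of base points.

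\subsection{Building blocks}

A {\em standard pair} for a one-holed torus is a pair $(a,b)$ of simple loops, based on the boundary, which generate $\pi_1$ and whose commutator is the boundary. Dehn twists along $b$ and $a$ act by $\tau(a,b) = (ab^{-1},b)$ and $\tau'(a,b) = (a,ba)$. We take them to be area preserving and supported in the interior. Their product
\[
\phi = \tau\tau', \qquad \phi(a,b) = (ab^{-1},\, bab^{-1}),
\]
is the monodromy of a trefoil knot.

Let $Q$ be the product of $S^1$ with the $0$-surgery on this trefoil. It is a symplectic torus bundle over the torus, with a section. The fundamental group of the section is generated by the circle factor $\ell$ and the meridian $m$ of the trefoil. The fibre subgroup of $\pi_1(Q)$ lies in the normal closure of $m$.

\begin{lemma}\label{lem:P}
The manifold $P = Q \# \CPb$ contains a symplectic surface $\Sigma$ of genus $2$ and square zero with the following properties. It is the union of one-holed tori $\Sigma_1, \Sigma_2$, with standard pairs $(a_1,b_1)$, $(a_2,b_2)$ at a common base point, such that:
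\begin{itemize}
\item[(1)] In $\pi_1(P)$, the loops $a_1$ and $b_1$ are conjugate to $m^{\pm1}$ and $\ell^{\pm1}$, and $a_2, b_2$ lie in the fibre subgroup.
\item[(2)] For a suitable framing of $\Sigma$, the push-offs in $\pi_1(P \setminus \Sigma)$ satisfy $[b_1,b_2] = 1$, and $b_2$ lies in the normal closure of $a_1$.
\end{itemize}
\end{lemma}
\begin{proof}
Use coordinates $z = z_1 + iz_2$ on the base and $w = w_1 + iw_2$ on the fibre, both modulo $\Z^2$. Then $Q$ is obtained from $T^4$ by cutting along $z_1 = 1/2$ and regluing by $\phi$, which is the identity near $w = 0$. The section is $\{w = 0\}$. For small $\varepsilon > 0$ consider the symplectic torus
\[
\{ (\varepsilon(e^{i\vartheta(t)} - 1),\, t + iw_2) \; : \; t \in \R/2\Z,\ w_2 \in \R/\Z \},
\]
where $\vartheta(t+1) = \vartheta(t) + \pi$ and $\vartheta = 0$ near $0$. It represents twice the fibre. It meets the section positively at $z = 0$ and $z = -2\varepsilon$.

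Blow up the second point, and smooth the first to
\[
zw = \eta\, \chi(|z|^2 + |w|^2).
\]
Here $\chi \ge 0$ is non-increasing, equal to $1$ near $0$ and supported in $[0,\rho^2)$, and we choose first $\rho > 0$ and then $\eta > 0$ small. The result $\Sigma$ is symplectic, of genus $2$ and square $4 - 4 = 0$. The circle $|z| = |w|$ in the smoothing divides it into $\Sigma_1$, coming from the section, and $\Sigma_2$.

The circles $\{z_1 = \rho,\ w = 0\}$ and $\{z = 0,\ w_1 = \rho\}$ are joined by an arc in $\Sigma$ on which $z$ and $w$ are real and non-negative. Let $G$ be the union of the two circles and the arc. The arc crosses $\partial\Sigma_1$ once, and we take this crossing as base point. The two circles then define $b_1$ and $b_2$. Complete these to standard pairs, with $a_1$ freely homotopic to the circle $\{z_2 = 1/2,\ w = 0\}$. Since $\Sigma_2$ lies over a disc in the base, (1) holds.

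The vector field $\partial_{z_1} + \partial_{w_1}$ is nowhere tangent to $\Sigma$ along $G$ and the circle $a_1$. It extends from this graph to a framing of $\Sigma$, because $a_1,b_1,b_2$ are part of a basis of $H_1(\Sigma)$. It pushes $G$ into
\[
U = \{ 0 < z_1, w_1 < 2\rho, \ \ z_1w_1 > \eta\,\chi(z_1^2 + w_1^2) \}.
\]
The set $U$ misses the section and the torus, since $w_1, z_1 > 0$ on $U$. It misses the smoothing, since $|zw| \ge z_1w_1$ and $\chi$ is non-increasing. It is the product of a contractible region with the $(z_2,w_2)$-torus. So $\pi_1(U)$ is abelian, and $[b_1,b_2] = 1$.

Finally, the complement of $\Sigma$ in the hypersurface $\{z_2 = 1/2\}$ is the trefoil complement. The push-off of $a_1$ is its meridian. The push-off of $b_2$ can be translated into this hypersurface inside $U$. This proves (2).
\end{proof}

Let $F$ be a closed surface of genus $k$ and let $F_0$ be the complement of a disc. View $F_0$ as a boundary connected sum of one-holed tori with standard pairs $(x_j,y_j)$. For $\theta_1 \in \{\tau,\phi\}$, let $\theta$ be the diffeomorphism of $F_0$ given by $\theta_1$ on the first torus and by $\phi$ on all the others. Define $B_k(\theta_1)$ by modifying $F \times \Sigma$ as follows.
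\begin{itemize}
\item For each $j$, cut along the product of $\Sigma_1$ with a curve in $F_0$ parallel to $x_j$, and reglue by $\phi$.
\item Cut along the product of $F_0$ with a curve in $\Sigma_2$ parallel to $a_2$, and reglue by $\theta$.
\end{itemize}
The cuts are disjoint. The gluing maps are area preserving and equal the identity near the boundaries of the cuts. So $B_k(\theta_1)$ is symplectic. It differs from $F \times \Sigma$ by torus surgeries, so it has signature zero.

The complement of $(F \setminus F_0) \times \Sigma$ in $B_k(\theta_1)$ is the union of a $\Sigma_1$-bundle over $F_0$ and an $F_0$-bundle over $\Sigma_2$. Take a base point in $\partial F_0 \times \partial\Sigma_1$. The fundamental group of this complement is generated by the $a_i,b_i,x_j,y_j$, subject to the surface relation of $\Sigma$ and
\begin{align}
[x_j,g] &= 1, & y_j g y_j^{-1} &= \phi(g) & &\text{for } g \in \pi_1(\Sigma_1), \label{equ:rel1}\\
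[a_2,h] &= 1, & b_2 h b_2^{-1} &= \theta(h) & &\text{for } h \in \pi_1(F_0). \label{equ:rel2}
\end{align}
For either choice of $\theta_1$, these include
\begin{equation}\label{equ:rel3}
b_2 x_1 b_2^{-1} = x_1 y_1^{-1}.
\end{equation}
In any group in which \eqref{equ:rel1} and \eqref{equ:rel3} hold, we have
\begin{equation}\label{equ:collapse}
[b_1,b_2] = 1 \quad \Longrightarrow \quad a_1 = b_1 = 1.
\end{equation}
Indeed, $b_1$ then commutes with $x_1$ and $b_2$, and hence with $y_1$. So $b_1 = b_1a_1b_1^{-1}$, that is, $a_1 = b_1$. Then $y_1a_1y_1^{-1} = a_1b_1^{-1} = 1$.

\subsection{The manifolds $Z_K$}

Using the framing of Lemma \ref{lem:P}, form the symplectic sums \cite{gom}
\[
Z = P \#_\Sigma B_k(\tau), \qquad Y_k = P \#_\Sigma B_k(\phi)
\]
along a copy of $\Sigma$ over the disc $F \setminus F_0$. Both have signature $-1$.

Relation \eqref{equ:rel3} comes from a homotopy which transports $x_1$ along $b_2$. The loop is unchanged until it reaches the cut. Let $a' \subset \Sigma_2$ be a curve parallel to the cut, which is met just before it. Let $x' \subset F_0$ be a curve parallel to, and disjoint from, the based loop $x_1$. Then $R = x' \times a'$ is a Lagrangian torus in $Z$, and \eqref{equ:rel3} holds in $Z \setminus R$.

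Let $y'$ be a curve parallel to $y_1$, fixed pointwise by $\tau$ and meeting $x'$ once. Transporting $y'$ around $b_2$ gives a torus $R^*$ which meets $R$ transversely in one point.

\begin{lemma}\label{lem:pi1}
We have $\pi_1(Z \setminus R) \cong \pi_1(Z) \cong \Z$, generated by $x_1$. The loop $a_2$ is trivial in this group.
\end{lemma}
\begin{proof}
In $\pi_1(Z \setminus R)$, Lemma \ref{lem:P}(2) and \eqref{equ:collapse} give $a_1 = b_1 = 1$, and then $b_2 = 1$. By \eqref{equ:rel3}, $y_1 = 1$. The meridian of $R$ is the commutator of two loops in $R^* \setminus R$, one of which is conjugate to $y_1$. So it is trivial, and $\pi_1(Z \setminus R) \cong \pi_1(Z)$.

Now \eqref{equ:rel2} gives $x_j = y_j = 1$ for $j \ge 2$. Hence the meridian $\partial F_0$ of $\Sigma$ is trivial. The image of $\pi_1(P \setminus \Sigma)$ is therefore a quotient of $\pi_1(P)$ in which $a_1 = b_1 = 1$. It is trivial by Lemma \ref{lem:P}(1). In particular $a_2 = 1$, and $x_1$ generates $\pi_1(Z)$.

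Sending $x_1$ to $1$, and sending $\pi_1(P \setminus \Sigma)$ and the other generators to $0$, respects all relations. So $x_1$ has infinite order.
\end{proof}

For a knot $K \subset S^3$ with exterior $E_K$, let
\[
Z_K = (Z \setminus \nu R) \cup (S^1 \times E_K)
\]
be the knot surgery manifold \cite{fs}. We glue the circle factor to $x'$, the meridian of $K$ to $a'$, and the longitude of $K$ to the meridian of $R$. By Lemma \ref{lem:pi1} the knot group dies in $Z_K$. So $\pi_1(Z_K) = \Z$, generated by $\gamma = x_1$.

\subsection{Surgery on the generator}

Write $M[\lambda_1,\dots,\lambda_r]$ for the result of surgery on loops $\lambda_i$ in a $4$-manifold $M$, and put $\bS = \CP \# \CPb$. We will apply this only to manifolds containing an immersed sphere of odd square. Dragging a loop across such a sphere changes its framing, so framings may be ignored. We use three standard facts.

\begin{itemize}
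\item[(S1)] Homotopic loops are isotopic. So $\lambda_1$ may be replaced by any loop conjugate to $\lambda_1^{\pm1}$ modulo the normal closure of $\lambda_2,\dots,\lambda_r$. Surgery on a null-homotopic loop is connected sum with $\bS$.

\item[(S2)] Suppose that $M'$ is obtained from $M$ by the product of $S^1$ with an integral Dehn surgery on a knot $J$, with dual knot $J'$. Then $M[J] \cong M'[J']$. Indeed, the trace is a round $2$-handle, which consists of a $2$-handle and a $3$-handle. Both manifolds are the level between the two handles \cite{bs}.

\item[(S3)] Let $\mu$ be the meridian in a fibre sum $M \#_S M'$. Then $(M \#_S M')[\mu]$ is obtained from $M \# M'$ by surgery on the loops $g\bar g^{-1}$. Here $g$ runs over standard generators of $\pi_1(S)$ in one summand, and $\bar g$ is its copy in the other. The diffeomorphism is the identity away from $S$. This is Mandelbaum's trick \cite{man}: attaching $S \times D^2 \times [0,1]$ to $M \sqcup M'$ amounts to attaching a $1$-handle, $2$-handles along these loops, and a $3$-handle with belt circle $\mu$.
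\end{itemize}

\begin{proposition}\label{prop:dissolve}
For every knot $K$, we have $Z_K[\gamma] \cong 2k\CP \# (2k+1)\CPb$.
\end{proposition}
\begin{proof}
\noindent{\bf Removing the knot.} Let $R' \subset Z_K$ be a parallel copy of $R$. Perform on $R'$ the product of $a'$ with the $\pm1$-surgery on $x'$ which inserts the twist $\tau'$ into the monodromy along $b_2$. Call the result $Y(K)$. Since $\tau\tau' = \phi$, the unknot gives $Y_k$.

The group $\pi_1(Z_K \setminus R')$ is generated by the images of $\pi_1(Z \setminus R)$ and $\pi_1(S^1 \times E_K)$. The knot group again dies, so this group is generated by $x_1$. The meridian of $R'$ is trivial, being a product of the meridian of $R$ and a longitude of $K$. The surgery therefore kills $x_1$. So $Y(K)$ is simply-connected, of signature $-1$.

By (S1) and (S2), $Z_K[\gamma] \cong Y(K) \# \bS$. A crossing change is a $\pm1$-surgery in $E_K$. So (S1) and (S2) also show that $Y(K) \# \bS$ is independent of $K$ (compare \cite{auc,bs}). It remains to prove that
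\begin{equation}\label{equ:goal}
Y_k \# \bS \cong 2k\bS \# \CPb .
\end{equation}

\noindent{\bf The blocks.} An integral surgery on $m$ turns the $0$-surgery on the trefoil into $S^3$, and the dual knot is null-homotopic in $S^1 \times S^3$. By (S1) and (S2),
\begin{equation}\label{equ:Q}
(Q \# \CPb)[\ell,m] \cong ((S^1 \times S^3) \# \CPb \# \bS)[\ell] \cong \bS \# \CPb .
\end{equation}

Put $B = B_1(\phi)$ and $C = (B \# \CPb)[a_2,b_2]$. By \eqref{equ:rel2} and \eqref{equ:collapse}, $C$ is simply-connected. Cutting along $F \times \partial\Sigma_1$ exhibits $B$ as a fibre sum $Q \#_F Q$. In the first copy of $Q$, the torus $F$ is the section and $(x_1,y_1) = (\ell,m)$. In the second, $F$ is the fibre and $(a_2,b_2) = (\ell,m)$. By (S1) and (S3),
\[
C \# \bS \cong (Q \# Q \# \CPb)[x_1\bar x_1^{-1},\, y_1\bar y_1^{-1},\, a_2,\, b_2].
\]
The fibre loops $\bar x_1, \bar y_1$ are trivial modulo $b_2$. So the first two loops may be replaced by $x_1, y_1$. Applying \eqref{equ:Q} twice gives
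\begin{equation}\label{equ:C}
C \# \bS \cong 2\bS \# \CPb .
\end{equation}

\noindent{\bf The case $k = 1$.} Use bars for loops in $P$. By (S3),
\[
Y_1 \# \bS \cong (P \# B)[a_1\bar a_1^{-1},\, b_1\bar b_1^{-1},\, a_2\bar a_2^{-1},\, b_2\bar b_2^{-1}].
\]
We simplify the loops one at a time using (S1). Modulo the second and fourth loops, $b_1$ and $b_2$ commute, so $a_1 = 1$ by \eqref{equ:collapse}. Replace the first loop by $\bar a_1$. Modulo $\bar a_1$ we have $\bar a_2 = \bar b_2 = 1$, by Lemma \ref{lem:P}(1). Replace the last two loops by $a_2$ and $b_2$. Modulo $b_2$ we have $b_1 = 1$, by \eqref{equ:collapse}. Replace the second loop by $\bar b_1$.

Now \eqref{equ:Q} gives $Y_1 \# \bS \cong C \# \bS$. So \eqref{equ:goal} follows from \eqref{equ:C}.

\noindent{\bf Induction on $k$.} Splitting off the last handle of $F$ gives $Y_{k+1} = Y_k \#_\Sigma B$. The manifold $Y_k$ is simply-connected, and $a_1, b_1$ are trivial in $\pi_1(B)$ modulo $b_2$. So (S1) and (S3) give
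\[
Y_{k+1} \# \bS \cong (Y_k \# B)[a_2,b_2] \# 2\bS .
\]
By \eqref{equ:goal} for $k$, this is $C \# (2k+1)\bS$. By \eqref{equ:C}, it is $(2k+2)\bS \# \CPb$.
\end{proof}

\section{Exotic diffeomorphisms}\label{sec:exotic}

Fix $n \ge 2k+1$ and put $X = X_{k,n}$. Blow up $Z$ symplectically at $n - 2k - 1$ generic points, and keep the notation $Z$, $Z_K$. By Proposition \ref{prop:dissolve}, $Z_K[\gamma] \cong X$ for all $K$. In particular $b_+(Z) = 2k \ge 2$.

Let $\kappa$ be the canonical class of $Z$ and let $r = [R]$. The class $r$ is primitive, since $R$ meets $R^*$ once. As $R$ is a Lagrangian torus disjoint from the symplectic surface $\Sigma$, we have
\begin{equation}\label{equ:products}
r^2 = \kappa \cdot r = r \cdot [\Sigma] = 0, \qquad \kappa \cdot [\Sigma] = 2 .
\end{equation}
Let $\alpha$ be a primitive class of which $[\Sigma]$ is a multiple. By \eqref{equ:products}, $r$ and $\alpha$ are linearly independent. So we can choose $\beta$ with $\alpha \cdot \beta = 0$ and $r \cdot \beta \neq 0$.

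By a basic class we mean a class of expected dimension $0$ with non-zero Seiberg--Witten invariant. Taubes' theorem \cite{tau1} shows that $\kappa$ is basic. Let $\kappa^-$ and $\kappa^+$ be the first and last basic classes of $Z$ on the line $\kappa + \Z r$. Write $\kappa^+ - \kappa^- = Dr$, where $D \ge 0$.

We use the knot surgery formula in the following form. For a homologically essential torus of square zero and class $r$ in a closed $4$-manifold $Z$ with $b_+ > 1$,
\[
\sum_c SW(Z_K,c)\,e^c = \Delta_K(e^{2r}) \sum_c SW(Z,c)\,e^c
\]
under the natural isometry $H^2(Z_K) \cong H^2(Z)$. Here $\Delta_K$ is the symmetrised Alexander polynomial. The formula is due to Fintushel and Stern \cite{fs}. For this generality see \cite[Lecture 3]{fs2} and \cite{tau2}.

Let $Z_d$ be the manifold $Z_K$ for the $(2,2d+1)$ torus knot, whose symmetrised Alexander polynomial has degree $d$. The first and last basic classes of $Z_d$ on $\kappa + \Z r$ are $c_d^\pm = \kappa^\pm \pm 2dr$. They satisfy
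\begin{equation}\label{equ:diff}
c_d^+ - c_d^- = (D + 4d)\, r .
\end{equation}

Choose a diffeomorphism $Z_d[\gamma] \cong X$. When $d$ is fixed, we use it to identify $H^2(Z) \cong H^2(Z_d)$ with $H^2(X)$. Lemma \ref{lem:commute} and Proposition \ref{prop:surgery} give commuting elements $f_d, g_d \in T(X)$ such that
\begin{equation}\label{equ:phi}
\begin{aligned}
\Phi(f_d) &= \sum_c \varepsilon_c\, (c \cdot \alpha)\, SW(Z_d,c)\,[c], \\
\Phi(g_d) &= \sum_c \varepsilon_c\, (c \cdot \beta)\, SW(Z_d,c)\,[c].
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
We have $c_d^\pm \cdot \alpha = \kappa \cdot \alpha \neq 0$. By \eqref{equ:diff} and \eqref{equ:phi}, the support of $\Phi(f_d)$ contains two classes whose difference has divisibility $D + 4d$. So no finite subset of $\mathcal{S}(X)$ contains the supports of all the $\Phi(f_d)$. Hence the image of $\Phi$ is not finitely generated. It is a subgroup of a countable free abelian group, so it is isomorphic to $\Z^\infty$.
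\end{proof}

Ruberman's argument \cite{rub3} now gives a consequence for scalar curvature.

\begin{corollary}
For $3 \le n \le 10$, the space of positive scalar curvature metrics on $2\CP \# n\CPb$ has infinitely many path components.
\end{corollary}
\begin{proof}
In this range the zero perturbation lies in the constant chamber \cite[Proposition 2.2]{bt}. If $f \in T(X)$ preserves a path component, then its mapping torus has fibrewise positive scalar curvature, and so $\Phi(f) = 0$. The space is non-empty, and $\ker\Phi$ has infinite index in $T(X)$.
\end{proof}

\section{Non-finitely presented mapping class groups}\label{sec:fp}

We keep the notation of Section \ref{sec:exotic}. The argument is modelled on the fact that a non-trivial permutational wreath product is not finitely presented when there are infinitely many orbits of pairs \cite{cor}.

The basic classes of $Z$ have finite image in the free abelian group $H^2(Z;\Z)/\Z r$. Fix an odd prime $p$ such that the elements of this image remain distinct modulo $p$. Let $M' \subseteq M_+(X)$ be the subgroup acting trivially on $H^2(X;\Z_p)$. It has finite index in $M(X)$ and contains $T(X)$. Every automorphism of the lattice $H^2(X;\Z)$ is induced by a diffeomorphism \cite[Theorem 2]{wall}. So $\Gamma = M'/T(X)$ has finite index in the automorphism group of the lattice.

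Let $\mathcal{P} \subseteq \mathcal{S}(X)$ be the set of primitive classes and put $\mathcal{V} = \Q[\mathcal{P}]$. Discarding the other coefficients of $\Phi$ gives an $M'$-equivariant homomorphism $\Psi : T(X) \to \mathcal{V}$. The classes $c_d^\pm$ lie in $\mathcal{P}$. Indeed, their divisibility divides $c_d^\pm \cdot [\Sigma] = 2$, and it is odd because $X$ is not spin.

\begin{lemma}\label{lem:wedge}
The elements $\xi_d = \Psi(f_d) \wedge \Psi(g_d)$ span an infinite dimensional subspace of the coinvariants $(\bigwedge^2 \mathcal{V})_\Gamma$.
\end{lemma}
\begin{proof}
Consider the infinitely many $d$ for which $p \nmid D + 4d$. Let $\mathcal{O}_d \subset \mathcal{P} \times \mathcal{P}$ be the $\Gamma$-orbit of $(c_d^+,c_d^-)$. Define a $\Gamma$-invariant functional on $\bigwedge^2\mathcal{V}$ by
\[
\omega_d(v \wedge v') = \sum_{(c,c') \in \mathcal{O}_d} \big( v(c)v'(c') - v(c')v'(c) \big),
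\]
where $v(c)$ is the coefficient of $[c]$ in $v$.

Suppose that $(c,c') \in \mathcal{O}_d$ and that $c,c'$ are both basic classes of $Z_d$. Then $c \equiv c_d^+$ and $c' \equiv c_d^-$ modulo $p$. Each basic class of $Z_d$ differs from one of $Z$ by a multiple of $r$. So the choice of $p$ forces $c,c' \in \kappa + \Z r$. The difference $c - c'$ has divisibility $D + 4d$, so $c$ and $c'$ are the two extreme basic classes on this line. Since $c_d^+ \not\equiv c_d^-$ modulo $p$, we get $(c,c') = (c_d^+,c_d^-)$.

Hence only one pair contributes to $\omega_d(\xi_d)$. By \eqref{equ:diff} and \eqref{equ:phi},
\[
\omega_d(\xi_d) = \pm (D + 4d)(\kappa \cdot \alpha)(r \cdot \beta)\, SW(Z_d,c_d^+)\, SW(Z_d,c_d^-) \neq 0 .
\]
The orbits $\mathcal{O}_d$ are pairwise disjoint, by \eqref{equ:diff}. So each element of $\bigwedge^2\mathcal{V}$ is annihilated by all but finitely many $\omega_d$. The same is then true of each finite dimensional subspace of the coinvariants, and no such subspace can contain all the $\xi_d$.
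\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Push out the extension $1 \to T(X) \to M' \to \Gamma \to 1$ along $\Psi$. That is, let $G$ be the quotient of $\mathcal{V} \rtimes M'$ by the normal subgroup $\{(-\Psi(f),f) : f \in T(X)\}$. We obtain an extension
\[
1 \to \mathcal{V} \to G \to \Gamma \to 1
\]
and a homomorphism $M' \to G$ which restricts to $\Psi$ on $T(X)$.

The rational Lyndon--Hochschild--Serre spectral sequence of this extension has $E^2_{i,j} = H_i(\Gamma;\bigwedge^j\mathcal{V})$. So the kernel of the natural map $(\bigwedge^2\mathcal{V})_\Gamma \to H_2(G;\Q)$ has dimension at most
\[
\dim H_2(\Gamma;\mathcal{V}) + \dim H_3(\Gamma;\Q).
\]
We claim that this number is finite. Since $b_\pm(X) \ge 2$, the automorphism group of the lattice acts transitively on $\mathcal{P}$ \cite[Theorem 4]{wall0}. So $\Gamma$ has finitely many orbits on $\mathcal{P}$. By Shapiro's lemma, $H_2(\Gamma;\mathcal{V})$ is a finite sum of groups $H_2(\Gamma_c;\Q)$, where $\Gamma_c$ is the stabiliser of $c$. The groups $\Gamma$ and $\Gamma_c$ are arithmetic, so they have finite dimensional rational homology \cite{bose}. This proves the claim.

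By Lemma \ref{lem:wedge}, the images of the $\xi_d$ therefore span an infinite dimensional subspace of $H_2(G;\Q)$. Since $f_d$ and $g_d$ commute, they define a homomorphism $\Z^2 \to M'$, and hence a class in $H_2(M';\Q)$. This class has the same image in $H_2(G;\Q)$ as $\xi_d$. Thus $H_2(M';\Q)$ is infinite dimensional, and $M'$ is not finitely presented. Finite presentability passes to subgroups of finite index, so $M(X)$ is not finitely presented either.
\end{proof}

\end{document}
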